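\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\elll}{\ell_{\rm l}}
\newcommand{\ellr}{\ell_{\rm r}}
\newcommand{\ellb}{\ell_{\rm b}}
\newcommand{\bl}{b_{\rm l}}
\newcommand{\br}{b_{\rm r}}

\title{Eigenvalue amplitudes of boundary loop models\\ by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The annulus partition function of the two-boundary loop model is a linear
combination of transfer matrix traces. Jacobsen and Saleur found the
amplitudes in this combination by enumerating link states and inverting a
linear system. We give a short proof of their formula which needs neither
step. Cyclicity of the trace reduces the problem to diagrams made of straight
strands. For these we read each amplitude as a sum over dimer coverings, and
all terms but one cancel under a single involution. The argument holds for all
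values of the loop weights, explains the one exceptional amplitude, and yields
the dimensions of the sectors as a by-product.
\end{abstract}

\section{Introduction}

Loop models link two-dimensional statistical mechanics to the representation
theory of diagram algebras. On an annulus the link takes a concrete form: the
partition function is a sum of traces of powers of the transfer matrix, one for
each sector, multiplied by amplitudes which do not depend on the lattice.

We consider non-intersecting loops on an annulus, drawn as a vertical strip
with its top and bottom identified. The weight of a loop depends on its
homotopy class and on the boundaries that it touches:
\begin{equation}
\begin{tabular}{l|cccc}
 Boundaries touched & none & left only & right only & both \\ \hline
 Contractible       & $n$ & $n_{\rm l}$ & $n_{\rm r}$ & $n_{\rm b}$ \\
 Non-contractible   & $\ell$ & $\elll$ & $\ellr$ & $\ellb$
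\end{tabular}
\label{weights}
\end{equation}
These weights are arbitrary complex numbers.

With no distinguished boundary the amplitudes are Chebyshev polynomials. This
follows from quantum group symmetry \cite{PS}, or from the counting argument of
Richard and Jacobsen \cite{RJ}. One distinguished boundary leads to the blob
algebra \cite{MS,JS1}, and two lead to the two-boundary Temperley-Lieb algebra
\cite{GN}. The two-boundary amplitudes were obtained by Jacobsen and Saleur
\cite[sections 4.3 and 4.5]{JS}. They express the traces through constrained
partition functions, with sixteen families of coefficients which are evaluated
by six generating functions. They then invert this linear system, once for
$n_{\rm b}=0$ and again for $n_{\rm b}\neq0$. Dubail, Jacobsen and Saleur
\cite{DJS} restated the result as a decomposition of the modified Markov trace
of an arbitrary element of the algebra, and noted its symmetry under exchanging
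a blob with its complement. For the proof they refer to \cite{JS} and to a
separate, more algebraic treatment, which we have not been able to consult.

Here we prove the result in this general form, given in
(\ref{main})--(\ref{amplitudes}) below. The proof is self-contained. It uses no
generating functions, matrix inversion, projectors or genericity assumptions.

Two of its ideas are borrowed. Reducing a character to narrower diagrams by
cyclicity is standard for diagram algebras (see \cite{Ram} and
\cite[section 5]{HJ}), and letting diagrams act between different widths
follows Graham and Lehrer \cite{GL}. Cancelling dimers against arcs is
Viennot's method for orthogonal polynomials \cite[chapters I and III]{V}, and
section~\ref{sec:zero} is essentially its Chebyshev case. What we add is a way
of carrying out this cancellation in the presence of both kinds of blobs, for
all sectors at once.

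Throughout, $N$ is the number of sites in a row, and it is even unless we say
otherwise. We write $U_k$ for the Chebyshev polynomial $U_k(\ell/2)$, so that
\begin{equation}
 U_{k+1}=\ell U_k-U_{k-1}\,,\qquad U_0=1\,,\quad U_{-1}=0\,,\quad U_{-2}=-1\,.
 \label{cheb}
\end{equation}

Section~\ref{sec:setup} defines the traces and reduces the problem to a sum
rule. Section~\ref{sec:zero} shows the cancellation without boundaries.
Section~\ref{sec:two} proves the two-boundary formula and draws its
consequences, and section~\ref{sec:concl} concludes.

\section{Diagrams, states and traces}
\label{sec:setup}

\subsection{Algebraic structure}

An {\em $(N,N')$-diagram} consists of disjoint simple curves in a rectangle,
joining in pairs $N$ sites on the top and $N'$ sites on the bottom. A curve
from top to bottom is a {\em string}, and any other curve is an {\em arc}. A
curve which touches the left (resp.\ right) side is said to carry a left
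(resp.\ right) {\em blob}. Only the pairing and the blobs are recorded. The
product $xy$ is formed by placing $x$ on top of $y$ and replacing each closed
loop by its weight from the first row of (\ref{weights}).

Let $I$ be the diagram with $N$ vertical strings and no blobs. Adding a left
blob to its first string gives $\bl$, and adding a right blob to its last
string gives $\br$. The Temperley-Lieb generators are denoted $e_i$ as usual.

For an $(N,N)$-diagram $x$, let $Z(x)$ be the product of the weights
(\ref{weights}) of the loops formed by gluing the top of $x$ to its bottom.
(A loop is non-contractible exactly when it crosses the gluing line an odd
number of times.) We extend $Z$ linearly. The partition function of $M$ rows is
then $Z(T^M)$, where the transfer matrix $T$ may be any linear combination of
diagrams. Up to a cyclic rearrangement of its factors, the one used in
\cite{JS} is
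\begin{equation}
 T=(\lambda_{\rm l}I+\bl)(\lambda_{\rm r}I+\br)
   \prod_{j=1}^{N/2-1}(I+e_{2j})\prod_{j=1}^{N/2}(I+e_{2j-1})\,.
 \label{TM}
\end{equation}

\subsection{States and transfer matrix decomposition}

A {\em state} (a reduced state in the language of \cite{JS}) is an
$(N,L)$-diagram with $L$ strings, so that all its arcs end on the top. An arc
is {\em exterior} if no other arc encloses it. The strings and the exterior
arcs, ordered from left to right, are the {\em blocks} of the state. Since
curves cannot cross, the possible positions of the blobs are those allowed by
the following rule.
\begin{itemize}
\item[(R)] Only blocks carry blobs. A block may carry a left blob only if every
 block to its left is an arc with no right blob. The same holds with left and
 right exchanged.
\end{itemize}

The states without strings form one {\em sector}, denoted $0$. Those with $L>0$
strings form four sectors $(L,\alpha,\beta)$. Here $\alpha={\rm b}$ if the
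first string has a left blob and $\alpha={\rm u}$ if it has none, and $\beta$
records in the same way the right blob of the last string. Let $V_\sigma(N)$ be
the vector space whose basis is the set of states on $N$ sites in the sector
$\sigma$.

An $(N,N')$-diagram $x$ maps $V_\sigma(N')$ to $V_\sigma(N)$ by $s\mapsto xs$,
where the product is set to zero if it leaves the sector. It can leave in only
two ways: two strings are joined, or a string acquires a new blob. Further
stacking can never bring it back, so these maps compose as the diagrams do. For
$N'=N$ we write $K_\sigma(x)$ for the trace of $x$ on $V_\sigma(N)$.

The numbers $K_\sigma(T^M)$ are the characters of \cite{JS}. When
$\lambda_{\rm l}=0$, that paper keeps only the states whose first site belongs
to a curve with a left blob, and similarly when $\lambda_{\rm r}=0$. This does
not change the traces, since the image of (\ref{TM}) lies in the span of those
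states.

Our aim is to find amplitudes $D_\sigma$, independent of $N$, such that
\begin{equation}
 Z(x)=\sum_\sigma D_\sigma K_\sigma(x)
 \qquad\mbox{for every $(N,N)$-diagram $x$.}
 \label{goal}
\end{equation}

\subsection{Reduction to straight strands}
\label{sec:reduction}

It is enough to prove (\ref{goal}) for diagrams without arcs. To see this, we
use induction on $N$. Suppose that $x$ has $t<N$ strings. Erasing its bottom
arcs gives an $(N,t)$-diagram $y$, erasing instead its top arcs gives a
$(t,N)$-diagram $z$, and $x=yz$. The products $yz$ and $zy$ close up to the same
picture on the annulus, and ordinary traces are cyclic. Hence
\begin{equation}
 Z(x)=Z(zy)\,,\qquad K_\sigma(x)=K_\sigma(zy)\,.
\end{equation}
But $zy$ is a multiple of a $(t,t)$-diagram, for which (\ref{goal}) holds by
induction.

The diagrams without arcs are $x=\bl^{\epsilon}\br^{\epsilon'}$ with
$\epsilon,\epsilon'\in\{0,1\}$, together with the empty diagram for $N=0$. For
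these $Z(x)=w_1\cdots w_N$, where $w_i$ is the weight of the loop formed by the
$i$th strand. Thus $w_1=\elll$ if $\epsilon=1$, $w_N=\ellr$ if $\epsilon'=1$,
and $w_i=\ell$ otherwise.

Such an $x$ acts on a state by adding a left blob to the curve at site $1$ if
$\epsilon=1$, and a right blob to the curve at site $N$ if $\epsilon'=1$. Call
a state {\em admissible} if it has these blobs already. The diagonal entry of
$x$ is $1$ at an admissible state and $0$ at any other. Writing $D(s)$ for the
amplitude of the sector of $s$, we conclude that (\ref{goal}) is equivalent to
the sum rule
\begin{equation}
 \sum_{s\ {\rm admissible}}D(s)=w_1w_2\cdots w_N
 \label{sumrule}
\end{equation}
for all $N,\epsilon,\epsilon'$.

\section{Zero-boundary case}
\label{sec:zero}

The mechanism is easiest to see when there are no blobs. Sectors are then
labelled by $L$ alone, and every state is admissible.

A {\em covering} of a row of $L$ strings is a choice of disjoint pairs of
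consecutive strings, called {\em dimers}. The remaining strings are
{\em monomers}. If a dimer weighs $-1$ and a monomer weighs $\ell$, the total
weight of all coverings is $U_L$. Indeed, conditioning on whether the last
string is a monomer gives the recurrence (\ref{cheb}).

Take $D_L=U_L$. The left-hand side of (\ref{sumrule}) becomes a sum over states
equipped with a covering. Join the two strings of each dimer into an arc, and
mark that arc. We obtain, exactly once, each state with a choice of marked
exterior arcs. Every exterior arc therefore contributes a factor $1-1=0$. Only
the state without arcs survives, and it gives $\ell^N$, as required.

\section{Two-boundary case}
\label{sec:two}

\subsection{The amplitudes $D_L^{\alpha\beta}$}
\label{sec:proof}

Set
\begin{equation}
 p_{\rm b}=\elll\,,\quad p_{\rm u}=\ell-\elll\,,\qquad
 q_{\rm b}=\ellr\,,\quad q_{\rm u}=\ell-\ellr\,.
\end{equation}
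Let $D_0=1$. For $L\ge2$, let $D_L^{\alpha\beta}$ be the total weight of the
coverings of $L$ strings, with one change from section~\ref{sec:zero}: as a
monomer, the first string weighs $p_\alpha$ and the last string weighs
$q_\beta$. We prove (\ref{sumrule}) in three steps.

\paragraph{Turning dimers into arcs.}
The left-hand side of (\ref{sumrule}) is a sum over admissible states with a
covering. Join the two strings of each dimer into a marked arc, which inherits
their blobs. This arc is exterior, and by (R) the arcs inside it have no blobs.
The result is an admissible state with some exterior arcs marked, which obeys
the following rule.
\begin{itemize}
\item[(R$'$)] Only blocks carry blobs. A block may carry a left blob only if
 every block to its left is an {\em unmarked} arc with no right blob. The same
 holds with left and right exchanged.
\end{itemize}
The construction is a bijection onto all such objects. Its inverse cuts each
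marked arc into two strings, giving any left blob to the left one and any right
blob to the right one.

\paragraph{Summing over the blobs on monomers.}
Suppose that the first string of the original state is a monomer, at site $i$.
Its left blob can be added or removed with nothing else changing, unless $i=1$
and $\epsilon=1$, when the blob is compulsory. Summing over the possibilities
gives $p_{\rm b}+p_{\rm u}=\ell$ in the first case and $p_{\rm b}=\elll$ in the
second. In both cases the result is $w_i$. The same holds for the last string,
which is distinct from the first because $L$ is even. Any other monomer has no
blob and weighs $\ell=w_i$. Hence
\begin{equation}
 \sum_{s\ {\rm admissible}}D(s)
 =\sum_P\,(-1)^{\#\{\text{marked arcs of }P\}}
   \prod_{\text{monomer sites }i}w_i\,.
 \label{patterns}
\end{equation}
Here $P$ runs over the {\em patterns}: marked states obeying (R$'$), with blobs
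on arcs only, in which an arc ending at site $1$ or $N$ has the blob, if any,
that admissibility requires.

\paragraph{Cancelling.}
Suppose that $P$ has an arc. Let $a$ be the rightmost arc with a left blob or,
if there is no left blob, the leftmost exterior arc. {\em Switch $a$ from
unmarked to marked, or from marked to unmarked.}

The rule (R$'$) restricts the mark on $a$ only if there is a left blob on a
block to the right of $a$, or a right blob on a block to the left of $a$. The
former is excluded by the choice of $a$. The latter is excluded by (R$'$) if
$a$ has a left blob, and otherwise because there is no arc to the left of $a$.
So the result is again a pattern. The choice of $a$ does not depend on the
marks, so the switch is an involution, and it changes the sign of the term in
(\ref{patterns}). Only the pattern without arcs remains. Its weight is
$w_1\cdots w_N$, and (\ref{sumrule}) is proved.

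\medskip
It remains to evaluate the amplitudes. Sorting the coverings according to which
of the two end strings are monomers gives
\begin{equation}
 D_L^{\alpha\beta}=p_\alpha q_\beta\,U_{L-2}-(p_\alpha+q_\beta)\,U_{L-3}+U_{L-4}\,.
 \label{uniform}
\end{equation}
For $L=2$ this reads $p_\alpha q_\beta-1$, as it should. We substitute the
values of $p_\alpha$ and $q_\beta$ and use $\ell U_k=U_{k+1}+U_{k-1}$. Together
with section~\ref{sec:reduction}, this establishes the main result.

\medskip\noindent
{\em For every even $N$, all values of the loop weights, and every linear
combination $x$ of $(N,N)$-diagrams, in particular for $x=T^M$,
\begin{equation}
 Z(x)=K_0(x)+\sum_{L=2,4,\ldots,N}\ \sum_{\alpha,\beta\in\{{\rm u},{\rm b}\}}
 D_L^{\alpha\beta}K_L^{\alpha\beta}(x)\,,
 \label{main}
\end{equation}
where}
\begin{equation}
\begin{aligned}
 D_L^{\rm uu}&=U_L-(\elll+\ellr)U_{L-1}+\elll\ellr U_{L-2}\,,\\
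 D_L^{\rm ub}&=\ellr U_{L-1}-(1+\elll\ellr)U_{L-2}+\elll U_{L-3}\,,\\
 D_L^{\rm bu}&=\elll U_{L-1}-(1+\elll\ellr)U_{L-2}+\ellr U_{L-3}\,,\\
 D_L^{\rm bb}&=\elll\ellr U_{L-2}-(\elll+\ellr)U_{L-3}+U_{L-4}\,.
\end{aligned}
\label{amplitudes}
\end{equation}

These are the amplitudes of \cite{JS}. Since $U_{-2}=-1$, they include the
value $D_2^{\rm bb}=\elll\ellr-1$ which appears there as an exception. The
traces do not depend on $\ell,\elll,\ellr$. Extracting the coefficient of a
monomial in these variables from (\ref{main}) therefore gives the decomposition
of each partition function with prescribed non-contractible loops.

\subsection{Forbidding doubly blobbed arcs}
\label{sec:forbid}

For $n_{\rm b}=0$, Ref.~\cite{JS} omits the states containing an arc with both
blobs. We show that (\ref{main}) then holds with the single change
\begin{equation}
 D_2^{\rm bb}=\elll\ellr\,.
 \label{exception}
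\end{equation}

Under stacking, a doubly blobbed arc either becomes part of another such arc or
closes into a loop of weight $n_{\rm b}=0$. The diagrams therefore act on the
quotients of the spaces $V_0(N)$ by the omitted states, and
section~\ref{sec:reduction} applies to these quotients.

By (R$'$), if a pattern contains a doubly blobbed arc, all its other blocks are
unmarked arcs. The pattern is an omitted state if that arc is unmarked, and it
comes from the dimer term $-1$ of $D_2^{\rm bb}$ if that arc is marked.
Omitting the states and adopting (\ref{exception}) thus deletes from
(\ref{patterns}) exactly the patterns with a doubly blobbed arc. The involution
does not move blobs, so the remaining patterns cancel as before.

This completes the proof of both forms of the result of \cite{JS}. The rest of
this section contains consequences and extensions.

\subsection{The dimensions $d_L^{\alpha\beta}$}

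The numbers of states were the input of the original derivation. Here they can
be read off from the result. Take $N\ge2$, and let $d_0$ and
$d_L^{\alpha\beta}$ count the admissible states in each sector. These are the
sizes of the transfer matrix blocks of \cite{JS}, with $\epsilon=1$
corresponding to $\lambda_{\rm l}=0$ and $\epsilon'=1$ to $\lambda_{\rm r}=0$.
For $\ell=\xi+\xi^{-1}$, Eq.~(\ref{uniform}) becomes
\begin{equation}
 D_L^{\alpha\beta}=
 \frac{\xi^{L-1}(p_\alpha-\xi^{-1})(q_\beta-\xi^{-1})
      -\xi^{1-L}(p_\alpha-\xi)(q_\beta-\xi)}{\xi-\xi^{-1}}\,.
\end{equation}
Fix $\alpha,\beta$, and denote the opposite labels by $\bar\alpha,\bar\beta$.
Choose $\elll,\ellr$ so that $p_\alpha=q_\beta=\xi$, and hence
$p_{\bar\alpha}=q_{\bar\beta}=\xi^{-1}$. Two of the four families of amplitudes
vanish, and (\ref{sumrule}) reads
\begin{equation}
 d_0+\sum_{L\ge2}\Big[d_L^{\alpha\beta}(\xi^L-\xi^{L-2})
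 +d_L^{\bar\alpha\bar\beta}(\xi^{-L}-\xi^{2-L})\Big]
 =\xi^{c-2\nu}(\xi+\xi^{-1})^{N-c}\,,
\end{equation}
where $c=\epsilon+\epsilon'$ and
$\nu=\epsilon\,\delta_{\alpha,{\rm u}}+\epsilon'\,\delta_{\beta,{\rm u}}$.
Setting $\xi=1$, and separately adding the coefficients of all $\xi^k$ with
$k\ge L$, we find
\begin{equation}
 d_0=2^{N-c}\,,\qquad
 d_L^{\alpha\beta}=\sum_{m=0}^{(N-L)/2-\nu}\binom{N-c}{m}\,.
\end{equation}
In the setting of section~\ref{sec:forbid}, $d_0$ is replaced by
$d_0-d_2^{\rm bb}$, because cutting the doubly blobbed arc maps the omitted
states bijectively onto the sector $(2,{\rm b},{\rm b})$. For $c=2$ the total
number of states is then $1,7,35,162$ for $N=2,4,6,8$, in agreement with
\cite{JS}.

\subsection{The one-boundary, odd and dilute cases}

For one boundary we disallow right blobs and give the weight $\ell$ to every
monomer except the first string. The same proof, for either parity of $N$,
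gives $D_0=1$ and $D_L^\alpha=p_\alpha U_{L-1}-U_{L-2}$ for $L\ge1$. That is,
\begin{equation}
 D_L^{\rm b}=\elll U_{L-1}-U_{L-2}\,,\qquad
 D_L^{\rm u}=U_L-\elll U_{L-1}\,.
\end{equation}

For two boundaries and $N$ odd, the only new feature is that a state may have a
single string, which is both first and last. We keep (\ref{amplitudes}) for
$L\ge3$, and give this lone monomer the weight
\begin{equation}
 D_1^{\rm bb}=\ellb\,,\quad D_1^{\rm bu}=\elll-\ellb\,,\quad
 D_1^{\rm ub}=\ellr-\ellb\,,\quad D_1^{\rm uu}=\ell-\elll-\ellr+\ellb\,.
\end{equation}
Summing over its optional blobs gives $\ell$, $\elll$, $\ellr$ or $\ellb$,
according as no blob, the left one, the right one or both are compulsory. This
is again the weight $w_i$ of the loop through its site. So (\ref{patterns})
holds, and (\ref{goal}) follows as before.

In a dilute model some sites are empty. A diagram contributes to $Z$ or to a
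trace only if the same sites are empty on its top and bottom. Deleting those
sites leaves an ordinary diagram with the same $Z$ and the same traces. The
amplitudes are therefore unchanged, and both parities of $L$ occur.

\section{Conclusion}
\label{sec:concl}

The two-boundary amplitudes are monomer-dimer partition functions of a row of
strings, in which the boundaries alter only the weights of the two end
monomers. They decompose the annulus partition function because each dimer
cancels an arc, and the exceptional value of $D_2^{\rm bb}$ records whether one
such pair has been left out. The same polynomials enter the formulae for Gram
determinants proposed in \cite{JS}. We have not treated those here, and it
would be interesting to know whether the dimer description simplifies them as
well.

\end{document}
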